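\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Relative Weak Injectivity via Three Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification. Primary 46L05, 46L07; Secondary 46L10.}
\thanks{Key words. relative weak injectivity, Riesz-Arveson property, tight Riesz interpolation, projections.}

\begin{abstract}
We give a short proof of Kavruk's theorem that relative weak injectivity of a C*-subalgebra is equivalent to the $(2,3)$-Riesz-Arveson property and to the complete $(2,3)$-tight Riesz interpolation property. The weak expectation is built directly, from three explicit projections in an amplified commutant. No tensor products, free products or operator system theory are needed. The method also gives the $(2,2)$-properties of an arbitrary inclusion and, granting single generation of von Neumann algebras with separable predual, removes the word ``complete'' from the theorem.
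\end{abstract}

\maketitle

Let $\cl A\subseteq\cl B$ be unital C*-algebras with the same unit. Following Kirchberg \cite{Kirchberg}, $\cl A$ is \emph{relatively weakly injective} (w.r.i.) in $\cl B$ if some unital completely positive (ucp) map $E:\cl B\to\cl A^{**}$ restricts to the canonical embedding on $\cl A$. For $\cl B=B(\cl H)$ this is Lance's weak expectation property (WEP) \cite{Lance}. Kavruk \cite{KavWRI} found that the existence of $E$ is detected by two order theoretic conditions, each involving only five objects at a time. Our purpose is to prove this by elementary means.

\smallskip

The first condition concerns extensions of completely positive (cp) maps. Call a family of cp maps $\varphi_{ij}$, where $1\leq i\leq t$ and $1\leq j\leq n_i$, \emph{balanced} if $\sum_j\varphi_{ij}$ does not depend on $i$. We say that $\cl A$ has the \emph{$(n_1,\dots,n_t)$-Riesz-Arveson property} in $\cl B$ if, for every $m$, each such family of maps $\cl A\to M_m$ extends to a balanced family of cp maps $\cl B\to M_m$. Thus the $(2,3)$- and $(2,2,2)$-properties ask for cp extensions that preserve, respectively,
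$$
\varphi_1+\varphi_2=\varphi_3+\varphi_4+\varphi_5
\qquad\mbox{and}\qquad
\varphi_1+\varphi_2=\varphi_3+\varphi_4=\varphi_5+\varphi_6 .
$$
We write $\psi\leq\varphi$ when $\varphi-\psi$ is cp.

The second condition concerns self-adjoint elements. Write $x<y$ if $y-x\geq\delta1$ for some $\delta>0$. The \emph{tight Riesz interpolation property} TR$(n,k)$ of $\cl A$ in $\cl B$ says that, for $x_i,y_j\in\cl A_{sa}$, if the system
$$
x_1,\dots,x_n<b<y_1,\dots,y_k
$$
has a solution $b\in\cl B_{sa}$, then it has one in $\cl A_{sa}$. The property is \emph{complete} if it holds for $M_m(\cl A)\subseteq M_m(\cl B)$ for all $m$. The following combines Theorems 0.2 and 0.4 of \cite{KavWRI}.

\begin{theorem}[Kavruk]\label{main}
For $\cl A\subseteq\cl B$ the following are equivalent:
\begin{enumerate}
\item $\cl A$ is w.r.i.\ in $\cl B$;
\item for every $m$, all cp maps $\varphi_1,\varphi_2,\varphi_3\leq\varphi$ from $\cl A$ to $M_m$ have cp extensions $\tilde\varphi_1,\tilde\varphi_2,\tilde\varphi_3\leq\tilde\varphi$ from $\cl B$ to $M_m$;
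\item $\cl A$ has the $(2,3)$-Riesz-Arveson property in $\cl B$;
\item $\cl A$ has the $(2,2,2)$-Riesz-Arveson property in $\cl B$;
\item $\cl A$ has the complete TR$(2,3)$-property in $\cl B$;
\item $\cl A$ has the complete TR$(n,k)$-property in $\cl B$ for all $n$ and $k$.
\end{enumerate}
\end{theorem}

The proof in \cite{KavWRI} translates these conditions into inclusions of maximal tensor products with coproducts of operator systems. It passes to full free products by Boca's theorem and the rigidity of C*-envelopes, finds $\bb F_\infty$ inside $\bb Z_2*\bb Z_3$ and $\bb Z_2*\bb Z_2*\bb Z_2$, and ends with Kirchberg's tensorial characterization of w.r.i. The interpolation statement for $\cl B=B(\cl H)$ goes back to \cite{KavWEP}; see also the appendix to \cite{DR}. In that case Goldbring and Sinclair \cite{GS} gave a simpler, model theoretic proof that interpolation implies WEP, and related arguments appear in \cite{Lupini} and \cite{Sinclair}. These start from interpolation for all $n$ and $k$, rather than from TR$(2,3)$.

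\smallskip

Our proof rests on two observations. If $\rho$ is a representation of $\cl A$ and $e\in\rho(\cl A)'$ is a projection, then any cp extensions of $e\rho$ and $(1-e)\rho$ have a sum that commutes with $e$. And after amplifying $\rho$, commutation with finitely many given operators is forced by commutation with three projections, two of them orthogonal. So each of (3) and (4) yields extensions of $\rho$ that commute with any finite part of $\rho(\cl A)'$, and a limit of these takes values in $\rho(\cl A)''$.

The ingredients have classical sources. Pushing an extension into the bicommutant by making it commute with the commutant is the idea of Lance's trick \cite{Lance}, \cite[Section 3.6]{BO}. That three projections can encode arbitrary operators goes back to Davis \cite{Davis} and, with two of them orthogonal, to Behncke \cite{Behncke} and Krugliak and Samo\u{\i}lenko \cite{KS}. Lemma \ref{three} is a form of this fact, based on the two-by-two projection of Halmos \cite{Halmos}. What we add is the direct route from the order conditions to $E$ that these ideas provide.

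\smallskip

With two projections in place of three, an extension that commutes with them always exists. This recovers Theorems 0.1 and 0.3 of \cite{KavWRI}.

\begin{theorem}[Kavruk]\label{twotwo}
Let $\cl A\subseteq\cl B$ be arbitrary and let $\cl C$ be an injective C*-algebra. Then cp maps from $\cl A$ to $\cl C$ that satisfy $\varphi_1,\varphi_2\leq\varphi$, or $\varphi_1+\varphi_2=\varphi_3+\varphi_4$, have cp extensions from $\cl B$ to $\cl C$ that satisfy the same relation. Moreover, $\cl A$ has the complete TR$(2,2)$-property in $\cl B$.
\end{theorem}

It is left open in \cite{KavWRI} whether matrix levels are needed in (5) and (6). Our argument reduces this question to the generator problem.

\begin{theorem}\label{scalar}
Assume that every von Neumann algebra with separable predual is generated by two self-adjoint elements. If $\cl A$ has the TR$(2,3)$-property in $\cl B$, then $\cl A$ is w.r.i.\ in $\cl B$.
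\end{theorem}

A proof of the assumption is given in the recent preprint \cite{OpenAI}. We have not verified that proof, so we keep it as a hypothesis. It plays no role in Theorems \ref{main} and \ref{twotwo}.

\smallskip

Section 1 recalls three facts on cp maps and proves two lemmas, one on duality and one on projections. Section 2 completes the proof of Theorem \ref{main} and then treats the other two theorems.

\section{Preliminaries}

Representations are unital, and no separability is assumed.

\subsection{Completely positive maps}
Besides the Hahn-Banach theorem, the proof of Theorem \ref{main} uses the following standard facts.

\begin{enumerate}
\item[(F1)] The contractive cp maps $\cl B\to B(\cl H)$ form a compact set for pointwise convergence in the weak operator topology \cite[Theorem 7.4]{Paulsen}. All limits of maps below are taken in this topology.

\item[(F2)] The formula $\hat\varphi([a_{ij}])=\sum_{i,j}\varphi(a_{ij})_{ij}$ defines a linear bijection from the linear maps $\cl A\to M_m$ onto the linear functionals on $M_m(\cl A)$, and $\varphi$ is cp if and only if $\hat\varphi$ is positive \cite[Theorem 6.1]{Paulsen}. This bijection clearly respects restriction to subalgebras.

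\item[(F3)] If $\pi$ is the universal representation, then $\cl A^{**}$ is identified with $\pi(\cl A)''$, and the canonical embedding with $\pi$. The second adjoint of a cp map is cp. See \cite[Chapter 1]{BO}.
\end{enumerate}

\subsection{Interpolation and extension}
Interpolation of elements is dual to extension of functionals. The next lemma takes the place of the tensorial description in \cite[Lemma 2.5]{KavWRI}.

\begin{lemma}\label{dual}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\cl A$ has the TR$(n,k)$-property in $\cl B$;
\item[(b)] all positive functionals $f_1,\dots,f_n,g_1,\dots,g_k$ on $\cl A$ with $\sum f_i=\sum g_j$ have positive extensions to $\cl B$ that satisfy the same relation.
\end{enumerate}
Consequently, the complete TR$(n,k)$-property is equivalent to the $(n,k)$-Riesz-Arveson property.
\end{lemma}

\begin{proof}
Order the real spaces $\cl U=\cl A_{sa}^{\,n+k}\subseteq\cl V=\cl B_{sa}^{\,n+k}$ coordinatewise, with order unit $\mathbf 1=(1,\dots,1)$. Put $\Delta b=(b,\dots,b,-b,\dots,-b)$, with $n$ plus signs and $k$ minus signs. Taking $u=(-x_1,\dots,-x_n,y_1,\dots,y_k)$, we see that (a) says: if $u\in\cl U$ and $u+\Delta b>0$ for some $b\in\cl B_{sa}$, then $u+\Delta a>0$ for some $a\in\cl A_{sa}$. Condition (b) says: every positive functional on $\cl U$ that vanishes on $\Delta\cl A_{sa}$ extends to a positive functional on $\cl V$ that vanishes on $\Delta\cl B_{sa}$.

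(a) $\Rightarrow$ (b). Let $F$ be such a functional on $\cl U$. Since $\cl U\cap\Delta\cl B_{sa}=\Delta\cl A_{sa}$, the formula $\tilde F(u+\Delta b)=F(u)$ defines a functional on $\cl U+\Delta\cl B_{sa}$. If $u+\Delta b\geq0$ and $\epsilon>0$, then (a) gives $a\in\cl A_{sa}$ with $u+\epsilon\mathbf 1+\Delta a>0$, so $F(u)+\epsilon F(\mathbf 1)\geq0$. Hence $\tilde F$ is positive. Its domain contains the order unit, so it extends positively to $\cl V$ by Krein's form of the Hahn-Banach theorem.

(b) $\Rightarrow$ (a). Suppose that $u+\Delta b\geq\delta\mathbf 1$ with $\delta>0$, but that $u+\Delta\cl A_{sa}$ misses the open convex cone $\{v\in\cl U:v>0\}$. Separating these two sets gives a nonzero positive functional $F$ on $\cl U$ with $F\leq0$ on $u+\Delta\cl A_{sa}$. Then $F$ vanishes on $\Delta\cl A_{sa}$ and $F(\mathbf 1)>0$. The extension $\tilde F$ from (b) gives the contradiction
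$$
0\geq F(u)=\tilde F(u+\Delta b)\geq\delta F(\mathbf 1)>0 .
$$

For the last assertion, apply the equivalence to $M_m(\cl A)\subseteq M_m(\cl B)$ and use (F2).
\end{proof}

\subsection{Three projections}

\begin{lemma}\label{three}
Let $\cl R\subseteq B(\cl H)$ be a von Neumann algebra and $h_1,\dots,h_n\in\cl R_{sa}$. There are projections $p,q,r\in M_{2n}(\cl R)$ with $qr=0$ such that every operator on $\cl H^{2n}$ commuting with $p,q,r$ has the form $\diag(x,\dots,x)$, where $x$ commutes with $h_1,\dots,h_n$.
\end{lemma}

\begin{proof}
After scaling and translating each $h_i$, we may assume that their spectra are pairwise disjoint subsets of $(0,1)$. In $M_n(\cl R)$ let $D=\diag(h_1,\dots,h_n)$, let $S=(D-D^2)^{1/2}$, and let $J$ be the projection with all entries equal to $\frac1n1$. Define projections
\begin{equation}\label{pqr}
p=\begin{pmatrix}D&S\\ S&1-D\end{pmatrix},\qquad
q=\begin{pmatrix}J&0\\0&0\end{pmatrix},\qquad
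r=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\end{equation}
An operator commuting with $r$ has the form $Y\oplus Z$. If it also commutes with $p$ and $q$, then
$$
YD=DY,\qquad YS=SZ,\qquad YJ=JY .
$$
By the first equation $Y$ commutes with the invertible operator $S$, so the second gives $Z=Y$. The coordinate projections of $\cl H^n$ are spectral projections of $D$, so the first equation also gives $Y=\diag(y_1,\dots,y_n)$ with $y_ih_i=h_iy_i$. The $(i,j)$ entry of the third equation now reads $y_i=y_j$.
\end{proof}

\section{Proof of the Main Results}

The Riesz-Arveson property enters through the following lemma. Its first step, compressing and passing to a limit, is standard; compare the proof of \cite[Theorem 2.1]{KavOS}.

\begin{lemma}\label{commute}
Suppose that $\cl A$ has the $(n_1,\dots,n_t)$-Riesz-Arveson property in $\cl B$. Let $\rho:\cl A\to B(\cl K)$ be a representation, and let $e_{ij}\in\rho(\cl A)'$ be projections with $\sum_{j=1}^{n_i}e_{ij}=1$ for $i=1,\dots,t$. Then $\rho$ has a ucp extension $\Phi:\cl B\to B(\cl K)$ whose range commutes with every $e_{ij}$.
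\end{lemma}

\begin{proof}
For each finite rank projection $P$ on $\cl K$, the cp maps $a\mapsto Pe_{ij}\rho(a)P$ form a balanced family with values in the matrix algebra $PB(\cl K)P$. Extend them to a balanced family on $\cl B$. The extensions are contractive, as their values at $1$ are $Pe_{ij}P$. By (F1) they all converge along some subnet as $P\uparrow1$. The limits are cp maps $\Phi_{ij}:\cl B\to B(\cl K)$ extending $e_{ij}\rho$, and $\Phi=\sum_j\Phi_{ij}$ is a ucp extension of $\rho$ that does not depend on $i$.

If $0\leq b\leq1$, then $0\leq\Phi_{ij}(b)\leq\Phi_{ij}(1)=e_{ij}$, and therefore $\Phi_{ij}(b)=e_{ij}\Phi_{ij}(b)e_{ij}$. So, for each $i$, the operator $\Phi(b)$ is block diagonal with respect to $e_{i1},\dots,e_{in_i}$. Such elements $b$ span $\cl B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) implies all the other conditions. Let $E:\cl B\to\cl A^{**}$ be as in the definition of w.r.i. For a cp map $\varphi:\cl A\to M_m$, the map $\varphi^{**}\circ E$ is a cp extension that depends additively on $\varphi$. Hence every Riesz-Arveson property holds. This gives (3) and (4), and by Lemma \ref{dual} also (5) and (6). Condition (2) is covered by the next step.

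\smallskip

(2) $\Leftrightarrow$ (4). On either algebra, cp maps $\varphi_1,\varphi_2,\varphi_3\leq\varphi$ are the same data as the balanced family with rows $(\varphi_i,\varphi-\varphi_i)$, $i=1,2,3$.

\smallskip

(6) $\Rightarrow$ (5) is trivial, and (5) $\Rightarrow$ (3) is part of Lemma \ref{dual}.

\smallskip

(3) $\Rightarrow$ (1) and (4) $\Rightarrow$ (1). Let $\pi:\cl A\to B(\cl H)$ be the universal representation and let $\cl F=\{h_1,\dots,h_n\}$ be a finite set of self-adjoint elements of $\pi(\cl A)'$. Let $\rho$ be the direct sum of $2n$ copies of $\pi$, and take $p,q,r\in M_{2n}(\pi(\cl A)')=\rho(\cl A)'$ from Lemma \ref{three}. Apply Lemma \ref{commute} to the rows
$$
\begin{array}{ll}
(p,1-p),\ (q,r,1-q-r)&\quad\mbox{under (3)},\\[2pt]
(p,1-p),\ (q,1-q),\ (r,1-r)&\quad\mbox{under (4)}.
\end{array}
$$
In both cases we obtain a ucp extension $\Phi$ of $\rho$ whose range commutes with $p$, $q$ and $r$. By Lemma \ref{three}, the $(1,1)$ entry of $\Phi$ is a ucp extension $E_{\cl F}:\cl B\to B(\cl H)$ of $\pi$ whose range commutes with $\cl F$.

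Direct the sets $\cl F$ by inclusion and let $E$ be a cluster point of the net $(E_{\cl F})$, which exists by (F1). Then $E$ is a ucp extension of $\pi$, and its range commutes with every self-adjoint element of $\pi(\cl A)'$. Thus $E(\cl B)\subseteq\pi(\cl A)''=\cl A^{**}$.
\end{proof}

\begin{remark}
The variants noted in \cite{KavWRI} follow at once. In (3) and (5) the pair $(2,3)$ may be replaced by any $(n,k)$ with $n,k\geq2$ and $n+k\geq5$: pad the family with zero maps, whose only cp extensions are zero, and use Lemma \ref{dual}. Also, (1) gives the extensions in (2)--(4) for maps into any injective $\cl C\subseteq B(\cl L)$. One uses $\Theta\circ\bar\varphi\circ E$, where $\bar\varphi:\cl A^{**}\to B(\cl L)$ is the normal extension of $\varphi$ and $\Theta$ is a ucp projection onto $\cl C$.
\end{remark}

We turn to the case of two projections. As in \cite{KavWRI}, the underlying reason is the amenability of $\bb Z_2*\bb Z_2$. We use two theorems of Arveson \cite[Theorems 1.2.3 and 1.4.2]{Arveson}. First, cp maps $\cl A\to B(\cl L)$ have cp extensions to $\cl B$. Second, if $\varphi=V^*\pi(\cdot)V$ is a minimal Stinespring dilation, then every cp map $\psi\leq\varphi$ equals $V^*h\pi(\cdot)V$ for some $h\in\pi(\cl A)'$ with $0\leq h\leq1$.

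\begin{proof}[Proof of Theorem \ref{twotwo}]
Composing with a ucp projection onto $\cl C$, we may assume that $\cl C=B(\cl L)$. Given $\varphi_1,\varphi_2\leq\varphi$, write $\varphi=V^*\pi(\cdot)V$ and $\varphi_i=V^*h_i\pi(\cdot)V$ as above. Let $\rho=\pi\oplus\pi$ and $W\xi=(V\xi,0)$. Let $p_i\in\rho(\cl A)'$ be the first projection in \eqref{pqr}, formed with $D=h_i$, and put $s_i=2p_i-1$.

The ucp extensions of $\rho$ to $\cl B$ form a nonempty compact convex set, invariant under conjugation by $s_1$ and $s_2$. By the Markov-Kakutani fixed point theorem, one of them, say $\Psi$, commutes with $u=s_1s_2$. Since $s_1us_1=u^{-1}$, the extension $\Phi=\frac12(\Psi+s_1\Psi s_1)$ commutes with $u$ and $s_1$, hence with $p_1$ and $p_2$. The required maps are
$$
\tilde\varphi=W^*\Phi(\cdot)W,\qquad \tilde\varphi_i=W^*p_i\Phi(\cdot)W\quad(i=1,2).
$$
If instead $\varphi_1+\varphi_2=\varphi_3+\varphi_4$, call this sum $\varphi$, extend $\varphi_1,\varphi_3\leq\varphi$, and take differences. The last assertion now follows from Lemma \ref{dual}.
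\end{proof}

Matrix levels entered the proof of Theorem \ref{main} through the compressions in Lemma \ref{commute}. For a cyclic representation they can be avoided, provided that $p,q,r$ can be found without amplifying. For the structure theory used below see \cite[Chapter V]{Takesaki}.

\begin{proof}[Proof of Theorem \ref{scalar}]
By Zorn's lemma, $\cl A^{**}$ is a direct product of algebras $\pi(\cl A)''$, where each $\pi:\cl A\to B(\cl H)$ has a cyclic vector $\xi$, and $\pi(\cl A)''$ either is of type I or has no type I summand. It suffices to extend each such $\pi$ to a ucp map $\cl B\to\pi(\cl A)''$. Type I algebras are injective, so we consider the second case.

The commutant $\cl R=\pi(\cl A)'$ has no type I summand either. We may therefore write $\cl H=\cl H_0^4$ and $\cl R=M_4(\cl R_0)$. A finite set $\cl F\subseteq\cl R$ lies in $M_4(\cl R_1)$ for some finitely generated von Neumann subalgebra $\cl R_1\subseteq\cl R_0$. As $\xi$ is separating for $\cl R$, the algebra $\cl R_1$ has a faithful normal state, and hence a separable predual. By hypothesis it is generated by two self-adjoint elements. Lemma \ref{three} with $n=2$ gives projections $p,q,r\in\cl R$ with $qr=0$ such that every operator commuting with them commutes with $M_4(\cl R_1)\supseteq\cl F$.

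Let $e_{ij}$ be the five projections in the rows $(p,1-p)$ and $(q,r,1-q-r)$. By Lemma \ref{dual}, the functionals $a\mapsto\langle e_{ij}\pi(a)\xi,\xi\rangle$ extend to a balanced family of positive functionals $f_{ij}$ on $\cl B$. Define $\Phi_{ij}:\cl B\to B(\cl H)$ by
$$
\langle\Phi_{ij}(b)\pi(x)\xi,\pi(y)\xi\rangle=f_{ij}(y^*bx),\qquad x,y\in\cl A .
$$
This is legitimate, since the Cauchy-Schwarz inequality bounds the right side by $\|b\|\,\|\pi(x)\xi\|\,\|\pi(y)\xi\|$. The maps $\Phi_{ij}$ are cp and balanced, and they extend $e_{ij}\pi$. By the last paragraph of the proof of Lemma \ref{commute}, $E_{\cl F}=\sum_j\Phi_{ij}$ is a ucp extension of $\pi$ whose range commutes with $p,q,r$, and so with $\cl F$. Any cluster point of the net $(E_{\cl F})$ takes values in $\cl R'=\pi(\cl A)''$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arveson} W. Arveson, \emph{Subalgebras of C*-algebras}, Acta Math. 123 (1969), 141--224.

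\bibitem{Behncke} H. Behncke, \emph{Projections in Hilbert space}, T\^ohoku Math. J. 22 (1970), 181--183.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{C*-algebras and Finite-Dimensional Approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{Davis} C. Davis, \emph{Generators of the ring of bounded operators}, Proc. Amer. Math. Soc. 6 (1955), 970--972.

\bibitem{DR} A. Dor-On and T. Russell, \emph{On C*-nuclearity of graph operator systems}, with an appendix by A. Kavruk, arXiv:2610.01676.

\bibitem{GS} I. Goldbring and T. Sinclair, \emph{Omitting types in operator systems}, arXiv:1501.06395.

\bibitem{Halmos} P. R. Halmos, \emph{Two subspaces}, Trans. Amer. Math. Soc. 144 (1969), 381--389.

\bibitem{KavWEP} A. S. Kavruk, \emph{The weak expectation property and Riesz interpolation}, arXiv:1201.5414.

\bibitem{KavWRI} A. S. Kavruk, \emph{Relative weak injectivity for C*-algebras}, arXiv:1610.08599.

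\bibitem{KavOS} A. S. Kavruk, \emph{Relative weak injectivity for operator systems}, arXiv:1802.06917.

\bibitem{Kirchberg} E. Kirchberg, \emph{On non-semisplit extensions, tensor products and exactness of group C*-algebras}, Invent. Math. 112 (1993), 449--489.

\bibitem{KS} S. Krugliak and Yu. Samo\u{\i}lenko, \emph{On the complexity of description of representations of $*$-algebras generated by idempotents}, Proc. Amer. Math. Soc. 128 (2000), 1655--1664.

\bibitem{Lance} C. Lance, \emph{On nuclear C*-algebras}, J. Funct. Anal. 12 (1973), 157--176.

\bibitem{Lupini} M. Lupini, \emph{An intrinsic order-theoretic characterization of the weak expectation property}, arXiv:1708.03701.

\bibitem{OpenAI} OpenAI, \emph{Relative generation and the generator problem for finite factors}, preprint, 23 September 2026, \texttt{github.com/openai/math}.

\bibitem{Paulsen} V. I. Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge Stud. Adv. Math. 78, Cambridge Univ. Press, 2002.

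\bibitem{Sinclair} T. Sinclair, \emph{Model theory of operator systems and C*-algebras}, arXiv:2210.03862.

\bibitem{Takesaki} M. Takesaki, \emph{Theory of Operator Algebras I}, Springer, 1979.

\end{thebibliography}

\end{document}
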